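\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fS}{\mathfrak S}
\newcommand{\x}{\mathbf x}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{On weighted quadric surfaces and binary Hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guria, Sharma and Singh recently counted the integer zeros of a quaternary
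quadratic form of non-square determinant when one coordinate carries an
arbitrary weight. We give a short proof of their theorem, with a smaller error
term. Writing the zeros as Hermitian matrices of rank one turns the weighted
coordinate into a quadratic form in four free variables. The analysis then
reduces to Poisson summation and Parseval's identity.
\end{abstract}
\maketitle

\section{Introduction}

Quadratic forms in four variables lie just beyond the classical circle method.
Kloosterman \cite{Kl} refined the method to count the representations of a large
integer, and Heath-Brown \cite{HB} counted the representations of zero by the
delta method. Recently Guria, Sharma and Singh \cite{GSS} showed that the zeros
can still be counted when the first coordinate is weighted by an arbitrary
sequence. Their proof looks for cancellation between the moduli of the delta
symbol. It uses stationary phase, a large sieve for roots of quadratic
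congruences and Weil's bound for Kloosterman sums, in several ranges which are
balanced at the end.

In this paper we prove their theorem without these tools. We solve the equation
first and count afterwards. What is left is to count representations by a
quaternary form \emph{in mean square}, and this needs no Kloosterman refinement.
The arithmetic input is the Hasse--Minkowski theorem and the classical theory of
quadratic fields.

\medskip

Let $F(\x)=\x^TM\x$, where $M\in M_4(\Z)$ is symmetric, and let $N$ be the lower
right $3\times3$ block of $M$. We assume throughout that
\begin{equation}\label{hyp}
\det M\ \text{is not a square},\qquad \det N\neq0.
\end{equation}
Let $D$ be the discriminant of $K=\Q(\sqrt{\det M})$, so that
$\chi=(\frac D\cdot)$ is the primitive character attached to
$(\frac{\det M}{\cdot})$. Fix $0<\kappa_1<\kappa_2$ and a smooth compactly
supported $w:\R^4\to\mathbb C$ which vanishes unless
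$\kappa_1\le x_1\le\kappa_2$. The local densities are
\begin{align*}
\sigma_p(n)&=\lim_{j\to\infty}p^{-2j}\,\#\{\mathbf b\bmod p^j:
F(n,\mathbf b)\equiv0\bmod p^j\},\\
\sigma_\infty(t)&=\lim_{\delta\to0}\frac1{2\delta}
\int_{|F(t,\mathbf b)|\le\delta}w(t,\mathbf b)\,d\mathbf b,
\end{align*}
and $\fS_F(n)=L(1,\chi)\prod_p(1-\chi(p)/p)\sigma_p(n)$. For a complex sequence
$A$, write $\|A\|$ and $\|A\|_2$ for its $\ell^1$ and $\ell^2$ norms on
$[\kappa_1X,\kappa_2X]$, and put
\[
E_A(X,R)=\sup_{c\le R,\ t\le\kappa_2X/c}\Big|\sum_{n\le t}A(cn)\chi(n)\Big|.
\]

\begin{theorem}\label{main}
Assume \eqref{hyp}. For every complex sequence $A$ and all $X,R\ge1$,
\[
\sum_{\substack{\x\in\Z^4\\F(\x)=0}}A(x_1)w\Big(\frac\x X\Big)
=X\sum_{n\ge1}A(n)\sigma_\infty(n/X)\fS_F(n)+\cR_A(X),
\]
where
\begin{equation}\label{new}
\cR_A(X)\ll XR^{-1+\ve}\|A\|+X^{1+\ve}\|A\|_2+XE_A(X,R).
\end{equation}
\end{theorem}

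In \cite{GSS} the symbol $\ll$ absorbs a factor $X^\ve$. With that factor
displayed, \cite[Theorem 1.1]{GSS} is the bound
\begin{equation}\label{old}
\cR_A(X)\ll X^\ve\big(X^{7/8}\|A\|+XR^{-1/130}\|A\|+XR^{1/4}\|A\|_2
+XR\,E_A(X,R)\big),
\end{equation}
which follows from \eqref{new} term by term. We deduce Theorem \ref{main} from a
statement in which neither $A$ nor $R$ appears. Let
\[
\cS(n)=\sum_{\x\in\Z^4,\ F(\x)=0,\ x_1=n}w(\x/X).
\]

\begin{theorem}\label{var}
Assume \eqref{hyp}. There are a smooth function $\sigma^-_\infty$ supported in
$[\kappa_1,\kappa_2]$, an integer $\Delta\geq1$, and coefficients $g(c)\ll1/c$
supported on $c\mid\Delta^\infty$, all independent of $X$, such that
\[
\sum_{n\ge1}\Big|\cS(n)-X\sigma_\infty(n/X)\fS_F(n)
-X\sigma^-_\infty(n/X)\sum_{c\mid n}g(c)\chi(n/c)\Big|^2\ll X^{2+\ve}.
\]
\end{theorem}

\subsection{Applications}
If $A$ is the indicator function of $[X,X+Y]$ with $1\le Y\le X$, or of the
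$\ell$-th powers with $\ell$ odd, then $E_A(X,R)\ll1$. The choice $R=X$ gives
$\cR_A(X)\ll X^{1+\ve}Y^{1/2}$ and $\cR_A(X)\ll X^{1+1/(2\ell)+\ve}$
respectively. In both cases we save essentially the square root of the number of
values taken by $x_1$, where \cite{GSS} saves its $131$st root.

\subsection*{Remarks}
\begin{enumerate}
\item The character in \cite{GSS} is written $(\frac{\det M}\cdot)$ and is treated
in the proof as primitive. This reading is necessary: with an imprimitive symbol
in $E_A$, the bound \eqref{old} can be false. Appendix \ref{app} gives an example,
and the bound which does hold for that symbol.

\item The norms in \cite{GSS} are written for $[\kappa_1,\kappa_2]=[1,2]$. The
displayed definition of $\|A\|_2$ there omits the square root, although the
$\ell^2$ norm is the one used. Section \ref{further} shows that \eqref{old} holds
on either reading, and even without $X^\ve$. That section quotes a theorem from
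\cite{HB}, and is not used for Theorems \ref{main} and \ref{var}.

\item The ingredients of our proof are not new. The model for the reduction is
Hurwitz's formula for the representations of $n^2$ by three squares, which was
proved arithmetically by Pall and by Olds; see \cite{Ol}. The Hermitian
parametrisation expresses the fact that a non-split quadric surface with a
rational point is a Weil restriction of $\mathbb P^1$; see \cite{Lo,BDLPR} for
Weil restrictions in counting problems. Ideal classes and units are handled much
as in Schanuel \cite{Sc}. Section \ref{errsec} is a smoothed form of the usual
mean square argument of the circle method \cite{Va}.

\item A secondary term twisted by $\chi$ was found by Lindqvist \cite{Li} for
zeros of $F$ in a residue class. It reflects a Brauer--Manin obstruction
\cite{BK}, and Huang, Schindler and Shute \cite{HSS} evaluated it by the delta
method. The factor $1+\eta\in\{0,2\}$ in Section \ref{mainsec} is the analogue of
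their density, and of that of Borovoi and Rudnick \cite{BR}. Special cases of
$\cS(n)$ have been studied through modular forms for spheres and ellipsoids
\cite{Du,BG}, and by the delta method when $n$ is a power of a fixed prime
\cite{Hu}. We use none of these results.
\end{enumerate}

\subsection*{Notations}
Implied constants depend only on $F,w,\kappa_1,\kappa_2$ and the small number
$\ve>0$, whose value may change between occurrences. We write $e(t)=e^{2\pi it}$.
The letter $p$ denotes a prime, with valuation $\nu_p$, except that $p\le\infty$
also allows the real place.

\section{Outline of the proof}

For $F=x_1^2-x_2^2-x_3^2-x_4^2$ and odd $n$, the formulas of Hurwitz and Jacobi
for sums of three and four squares give
\[
r_3(n^2)=\tfrac34\sum_{d\mid n}\mu(d)\chi(d)\,r_4(n/d).
\]
An identity of this shape holds for every isotropic $F$ satisfying \eqref{hyp}.
Indeed, $F$ is a multiple of the determinant on Hermitian matrices over $K$, its
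zeros are the multiples of the matrices $vv^*$ with $v\in K^2$, and the first
coordinate of $vv^*$ is a non-singular quaternary form in $v$ (Section
\ref{redsec}).

We replace each quaternary count in the identity by its product of local
densities. These products add up to the two main terms of Theorem \ref{var}
(Section \ref{mainsec}). The replacement in the $d$-th term costs
$O((X/d)^{1+\ve})$ in the $\ell^2$ norm (Section \ref{errsec}), and this can be
summed trivially over $d$.

\section{Preliminaries}

\subsection{Local densities}
For $p\le\infty$ let $C_p$ be the set of non-zero zeros of $F$ in $\Q_p^4$. The
vector $\mathbf z=M^{-1}(1,0,0,0)^T$ satisfies
\begin{equation}\label{z}
x_1=\mathbf z^TM\x,\qquad F(\mathbf z)=\det N/\det M\ne0.
\end{equation}
The differentials of $F$ and $x_1$ are dependent only on the line through
$\mathbf z$, which misses $C_p$. So we have the measures $\omega_p=|d\x/dF|_p$ on
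$C_p$ and $\omega_{p,n}=|dx_2\,dx_3\,dx_4/dF|_p$ on its slice $x_1=n$, for every
$n\in\Q_p$. If $\Phi$ is smooth and compactly supported on $C_p$, then
$\int\Phi\,d\omega_{p,n}$ is a smooth function of $n$, and is the density of the
image of $\Phi\,\omega_p$ under $x_1$. (At a prime, smooth means locally
constant.) Dilation by $t$ multiplies volumes by $|t|_p^2$ on the cone and by
$|t|_p$ on the slices. For $n\ge1$,
\begin{equation}\label{dens}
\omega_{p,n}(\Z_p^4)=\sigma_p(n),\qquad
\int w(\x/X)\,d\omega_{\infty,n}=X\sigma_\infty(n/X).
\end{equation}

Let $p\nmid2\det M\det N$. The congruence
$\mathbf b^TN\mathbf b\equiv t\bmod p$ has $p^2+p(\frac{-t\det N}p)$ solutions,
and completing the square puts $F(n,\mathbf b)\equiv0$ in this form with
$t=-n^2\det M/\det N$. By Hensel's lemma,
\begin{equation}\label{good}
\omega_{p,n}(\Z_p^4\setminus p\Z_p^4)=
\begin{cases}1+\chi(p)/p,&p\nmid n,\\ 1-p^{-2},&p\mid n.\end{cases}
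\end{equation}
In particular the product defining $\fS_F(n)$ converges absolutely.

If $F$ has no non-zero rational zero, then some $C_p$ is empty by the
Hasse--Minkowski theorem, and both theorems are trivial by \eqref{dens}, with
$g=0$. From now on $F$ is isotropic over $\Q$.

\subsection{The quadratic field}
Let $\cO$ be the ring of integers of $K$, and $U$ its group of units of norm $1$.
Thus $U$ is finite if $D<0$, and $U=\pm u_0^{\Z}$ with $u_0>1$ if $D>0$. Put
$K_p=K\otimes\Q_p$ and $\cO_p=\cO\otimes\Z_p$. We normalise the additive Haar
measure $ds$ on $K_p$ so that $\cO_p$ and $K_\infty/\cO$ have volume $1$. Let
$\chi_p(t)=(t,D)_p$ be the Hilbert symbol. Let $\Sigma$ consist of the primes
dividing $D$, together with $\infty$ if $D<0$.

An \emph{oriented ideal} is a fractional ideal $\fa$ with a choice of
$a=\pm\Nm\fa$. An element $s\in K^\times$ sends $(\fa,a)$ to $(s\fa,a\Nm s)$, and
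every stabiliser is $U$. The orbits form a finite group. Its order $h$ is twice
the class number if $D<0$, and the narrow class number if $D>0$. The following
facts are classical; see \cite[Chapters 1, 3 and 5]{BS}.

\begin{lemma}\label{classical}\leavevmode
\begin{enumerate}
\item[(i)] \emph{(Local norms.)} The kernel of $\chi_p$ is $\Nm K_p^\times$, and
$\prod_{p\le\infty}\chi_p(t)=1$ for $t\in\Q^\times$. If $p\nmid D$, then
$\chi_p(t)=\chi(p)^{\nu_p(t)}$ and $\Nm\cO_p^\times=\Z_p^\times$. If $p\mid D$,
then $\Nm\cO_p^\times=\Z_p^\times\cap\ker\chi_p$ has index $2$ in $\Z_p^\times$
and contains $1+D\Z_p$.
\item[(ii)] \emph{(Genus theory.)} The map
$(\fa,a)\mapsto(\chi_p(a))_{p\in\Sigma}$ is a homomorphism from the group of
oriented classes onto the group of sign vectors with product $1$.
\item[(iii)] \emph{(Class number formula.)} The quotient $L(1,\chi)/h$ equals
$\pi/(|U|\sqrt{|D|})$ if $D<0$, and $(\log u_0)/\sqrt D$ if $D>0$.
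\end{enumerate}
\end{lemma}

Let $r=1*\chi$ count the integral ideals of given norm, with $r(t)=0$ for
$t\notin\Z$. Since $\mu\chi$ is the Dirichlet inverse of $\chi$,
\begin{equation}\label{mob}
\sum_{d\mid c}\mu(d)\chi(d)\,r(c/d)=1\qquad(c=1,2,\dots).
\end{equation}

\section{Initial reduction: Parametrising the cone}\label{redsec}

The form $F$ splits off a hyperbolic plane over $\Q$. The complement has
determinant $-\det M$ up to squares, so it is a multiple of the norm form of $K$.
We may therefore identify $\Q^4$ with the space of Hermitian $2\times2$ matrices
over $K$ in such a way that $F$ is a constant multiple of the determinant. Let
$\Lambda$ be the lattice of Hermitian matrices with entries in $\cO$. After
rescaling the identification, there is an integer $k\ge1$ with
\[
k\Lambda\subset\Z^4\subset\Lambda.
\]

A non-zero rational zero of $F$ has rank one. It can be written $\x=t\,vv^*$, with
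$t\in\Q^\times$, a column $v\in K^2$ and $v^*=\bar v^T$, uniquely up to
$(t,v)\mapsto(t/\Nm s,sv)$ with $s\in K^\times$. The same holds in $C_p$, with
$\Q_p$ and $K_p$ in place of $\Q$ and $K$. Let $c(\x)$ be the largest rational
number with $\x\in c(\x)\Lambda$. For $\x\in C_p$, let $c_p(\x)$ be the largest
power of $p$ with $\x\in c_p(\x)\Lambda\otimes\Z_p$. If the entries of $v$
generate the ideal $\mathfrak v$, those of $vv^*$ generate
$\mathfrak v\bar{\mathfrak v}=(\Nm\mathfrak v)$. Hence
\begin{equation}\label{content}
c(t\,vv^*)=|t|\Nm\mathfrak v,
\end{equation}
and the analogous formula holds for $c_p$.

To count modulo units we use a smooth function $\rho$ on
$\{v\in K_\infty^2:vv^*\ne0\}$, homogeneous of degree $0$, with
$\sum_{u\in U}\rho(uv)=1$. If $D<0$, take $\rho=1/|U|$. If $D>0$, write
$v=(v',v'')\in\R^2\times\R^2$ and take $\rho(v)=\psi(\log(|v'|/|v''|))$, where
$\psi\in C_c^\infty(\R)$ and $\sum_{j\in\Z}\psi(t+2j\log u_0)=\frac12$. In both
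cases $|vv^*|\asymp|v|^2$ on the support of $\rho$.

From now on $\sum_\fa$ runs over fixed representatives $(\fa,a)$ of the $h$
oriented classes. To each of them we attach
\[
\Gamma=\fa\oplus\fa,\qquad \phi(v)=vv^*/a,\qquad H(v)=k\,x_1(\phi(v)),\qquad
W(v)=\rho(v)\,w(\phi(v)).
\]
As $\phi(\Gamma)\subset\Lambda$, the quadratic form $H$ is integral on
$\Gamma\cong\Z^4$. By \eqref{z}, $H(v)$ is a non-zero multiple of
$v^*\operatorname{adj}(\mathbf z)v$, and $\det\mathbf z\ne0$. So $H$ is
non-singular. The function $W$ is smooth and compactly supported on
$K_\infty^2\cong\R^4$, and $k\kappa_1\le H\le k\kappa_2$ on its support.

For an integer $d\ge1$, put $P=(X/d)^{1/2}$ and let $f$ be the indicator function
of the set of $v\in\Gamma$ with $d\phi(v)\in\Z^4$. It is periodic modulo
$k\Gamma$. Define
\[
\cS_{\fa,d}(m)=\sum_{v\in\Gamma,\ H(v)=m}f(v)W(v/P).
\]

\begin{proposition}\label{reduction}
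We have
$\displaystyle\cS(n)=\sum_{d\mid kn}\mu(d)\chi(d)\sum_\fa\cS_{\fa,d}(kn/d)$.
\end{proposition}

\begin{proof}
We claim that, for every non-zero rational zero $\x=t\,v_0v_0^*$,
\[
\sum_\fa\ \sum_{v\in\Gamma,\ \phi(v)=\x}\rho(v)=r(c(\x)).
\]
The left side counts the $K^\times$-orbits of triples $(\fa,a,v)$, where $(\fa,a)$
is any oriented ideal, $v\in\fa\oplus\fa$ and $vv^*/a=\x$. Each orbit contains
exactly one triple with $v=v_0$. In that triple $a=1/t$, and $\fa$ is any ideal of
norm $1/|t|$ containing the ideal $\mathfrak v_0$ generated by the entries of
$v_0$. By \eqref{content}, this says that $\mathfrak v_0\fa^{-1}$ is an integral
ideal of norm $c(\x)$. The claim follows.

Apply the claim to $\x/d$. It shows that $\sum_\fa\cS_{\fa,d}(kn/d)$ is the sum
$\cS(n)$ with each term weighted by $r(c(\x)/d)$. Since $c(\x)$ is an integer
dividing $kn$, we conclude by \eqref{mob}.
\end{proof}

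Normalise $dv$ on $K_p^2$ so that $\Gamma_p=\Gamma\otimes\Z_p$ and
$K_\infty^2/\Gamma$ have volume $1$. Let $f_p$ be the indicator function of
$\{v\in\Gamma_p:d\phi(v)\in\Z_p^4\}$, and let $f_\infty(v)=W(v/P)$. For
$p\le\infty$, the image of $f_p\,dv$ under $H$ has a smooth density $\tau_p(m)$ on
$m\ne0$. These are the usual local densities for $\cS_{\fa,d}(m)$. We put
\[
\cM_{\fa,d}(m)=\prod_{p\le\infty}\tau_p(m),\qquad
\cM(n)=\sum_{d\mid kn}\mu(d)\chi(d)\sum_\fa\cM_{\fa,d}(kn/d),
\]
and $\cE(n)=\cS(n)-\cM(n)$. The convergence of the product is shown in Lemma
\ref{series}.

\section{Extracting the main terms from
\texorpdfstring{$\cM(n)$}{M(n)}}\label{mainsec}

For $\x=t\,vv^*\in C_p$ put $\eta_p(\x)=\chi_p(t)$. This sign is identically $1$
if $K_p$ is not a field. Otherwise it is the value of $\chi_p$ at any non-zero
diagonal entry of $\x$. Thus it is locally constant, and
\begin{equation}\label{eta}
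\eta_p(t\x)=\chi_p(t)\eta_p(\x),\qquad
\eta_p(\x)=\chi_p(c_p(\x))\quad\text{for primes }p\nmid D.
\end{equation}
For the second formula, choose $v$ with entries generating $\cO_p$. Define
\[
\sigma_p^-(n)=\int_{\Z_p^4}\eta_p\,d\omega_{p,n},\qquad
\sigma_\infty^-(t)=\int\eta_\infty w\,d\omega_{\infty,t},
\]
and $\fS_F^-(n)=L(1,\chi)\prod_p(1-\chi(p)/p)\sigma_p^-(n)$. The function
$\sigma_\infty^-$ is smooth and supported in $[\kappa_1,\kappa_2]$.

\subsection{Comparing the local densities}
Fix $(\fa,a)$. Put $\theta_p(\x)=1+\chi_p(a)\eta_p(\x)$ for $p\in\Sigma$, and
$\theta_p=1$ at all other places.

\begin{lemma}\label{push}
There is $\gamma\in\Q^\times$ such that the images under $\phi$ of $dv$ on
$\Gamma_p$, and of $\rho\,dv$ on $K_\infty^2$, are respectively
\[
|\gamma|_p\,(1-\chi(p)/p)\,r(c_p(\x))\,\theta_p(\x)\,\omega_p
\qquad\text{and}\qquad
|\gamma|\,h^{-1}L(1,\chi)\,\theta_\infty(\x)\,\omega_\infty .
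\]
\end{lemma}

\begin{proof}
Outside null sets we can write $v=sv_0$ and $\x=y\,\phi(v_0)$, where
$v_0=(u,1)^T$, $s,u\in K_p$ and $y\in\Q_p$. Up to the absolute values of rational
constants independent of $p$,
\[
dv=|\Nm s|_p\,ds\,du,\qquad
\omega_p=|x_{22}|_p^{-1}\,dx_{22}\,dx_{12}=|y|_p\,dy\,du,
\]
where $x_{ij}$ are the matrix entries of $\x$. The map $\phi$ is $y=\Nm s$, and
$\chi_p(y)=\chi_p(a)\eta_p(\x)$. So we fix $u$ and compare the image of $ds$ under
the norm with $dy$. Replacing $v_0$ by a multiple changes $ds$ and $dy$ by the
same factor.

At a prime we may thus suppose that the entries of $v_0$ generate $\fa\cO_p$. Then
$s$ ranges over $\cO_p$, and $c_p(\x)=p^{\nu_p(y)}$. The $s\in\cO_p$ with
$\nu_p(\Nm s)=j$ form $r(p^j)$ cosets of $\cO_p^\times$. The norm is a
homomorphism, so it maps each coset onto $\{y:\nu_p(y)=j,\ \chi_p(y)=1\}$ with
constant density $\vol(\cO_p^\times)/\vol(\Nm\cO_p^\times)$. Since
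$\vol(\cO_p^\times)=(1-1/p)(1-\chi(p)/p)$, this density is $1-\chi(p)/p$ if
$p\nmid D$, and twice that if $p\mid D$.

At infinity, $\rho$ has the effect of restricting $s$ to a fundamental domain for
$U$. If $D<0$, the part of this domain with $0<\Nm s<Y$ has volume
$2\pi Y/(|U|\sqrt{|D|})$. If $D>0$, each of the parts with $0<\pm\Nm s<Y$ has
volume $Y(\log u_0)/\sqrt D$. Now apply Lemma \ref{classical}(iii).
\end{proof}

\begin{proposition}\label{mainterm}
We have
$\cM(n)=X\sigma_\infty(n/X)\fS_F(n)+X\sigma_\infty^-(n/X)\fS_F^-(n)$.
\end{proposition}

\begin{proof}
Consider the product measure
\[
\Omega=L(1,\chi)\,w(\x_\infty/X)\,\omega_{\infty,n}\times
\prod_p(1-\chi(p)/p)\,\omega_{p,n}|_{\Z_p^4}
\]
on families $\x=(\x_p)_{p\le\infty}$. It is finite by \eqref{good}. Put
$c(\x)=\prod_pc_p(\x_p)$, which is an integer dividing $kn$, and
$\eta(\x)=\prod_{p\le\infty}\eta_p(\x_p)$, which is a finite product by
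\eqref{eta}. We have to show that $\cM(n)=\int(1+\eta)\,d\Omega$.

Factor $H$ as $v\mapsto\x=d\phi(v)\mapsto kx_1/d$. Lemma \ref{push} then
expresses $\tau_p(kn/d)$ as an integral against $\omega_{p,n}$; both sides are
continuous in $n\neq0$, so null sets play no role. The constant $\gamma$ and the
two dilations contribute $|\gamma\cdot d^{-2}\cdot d/k|_p$, whose product over
$p\le\infty$ is $1$. Hence
\[
\cM_{\fa,d}(kn/d)=\frac1h\int r(c(\x)/d)
\prod_{p\in\Sigma}\big(1+\chi_p(a)\eta_p(\x_p/d)\big)\,d\Omega .
\]
By Lemma \ref{classical}(ii), the average of the product over the $h$ classes is
$1+\prod_{p\in\Sigma}\eta_p(\x_p/d)$. If $r(c(\x)/d)\ne0$, every inert prime
divides $c(\x)/d$ to an even power, so $\eta_p(\x_p/d)=1$ for all
$p\notin\Sigma$ by \eqref{eta}. As $\prod_{p\le\infty}\chi_p(d)=1$, the average is
then $1+\eta(\x)$. Therefore
\[
\sum_\fa\cM_{\fa,d}(kn/d)=\int r(c(\x)/d)\,(1+\eta(\x))\,d\Omega,
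\]
and we conclude by \eqref{mob} again.
\end{proof}

\subsection{The secondary term}
Let $\Delta=2k|\det M\det N|$.

\begin{proposition}\label{secondary}
We have $\fS_F^-=g*\chi$, where $g$ is supported on $c\mid\Delta^\infty$ and
$g(c)\ll1/c$.
\end{proposition}

\begin{proof}
Fix a prime $p$, and let $\pi_p(n)$ be the part of $\sigma_p^-(n)$ coming from
$\x\notin p\Z_p^4$. These $\x$ form a compact open subset of $C_p$, so $\pi_p$ is
locally constant, even at $n=0$. Multiplying $n$ by $u\in\Z_p^\times$ multiplies
both $\sigma_p^-(n)$ and $\pi_p(n)$ by $\chi_p(u)$. In particular $\pi_p(0)=0$ if
$p\mid D$. Dilation by $p$ shows that $s_j=\sigma_p^-(p^j)$ satisfies
\[
s_j=\pi_p(p^j)+\chi_p(p)p^{-1}s_{j-1}\quad(j\ge0),\qquad s_{-1}=0.
\]
Since $\pi_p(p^j)=\pi_p(0)$ for large $j$, we get $s_j=s_\infty+O_p(p^{-j})$ for a
constant $s_\infty$, which is $0$ if $p\mid D$. If $p\nmid\Delta$, then $\pi_p$ is
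given by \eqref{good}, because of \eqref{eta}, and induction gives
$s_j=1+\chi(p)/p$ for all $j\ge0$.

Put $b_p(j)=(1-\chi(p)/p)\chi_p(p)^js_j$ and $g_p(j)=b_p(j)-\chi(p)b_p(j-1)$. Then
$g_p(j)\ll_pp^{-j}$ for every $p$. For $p\nmid\Delta$ we have $g_p(0)=1-p^{-2}$
and $g_p(j)=0$ for $j\ge1$. Finally
$(1-\chi(p)/p)\sigma_p^-(n)=\chi_p(n)b_p(\nu_p(n))$, and
$\prod_{p<\infty}\chi_p(n)=1$ for $n\geq1$. Thus
\[
\fS_F^-(n)=L(1,\chi)\prod_pb_p(\nu_p(n))
=L(1,\chi)\prod_p\sum_{j=0}^{\nu_p(n)}g_p(j)\chi\big(p^{\nu_p(n)-j}\big),
\]
and we take $g(c)=L(1,\chi)\prod_pg_p(\nu_p(c))$.
\end{proof}

\section{Estimating \texorpdfstring{$\cE(n)$}{E(n)} in mean square}\label{errsec}

Fix $\fa$ and $d$, and identify $\Gamma$ with $\Z^4$. Only finitely many triples
$(H,W,f)$ occur, so the estimates below are uniform in $\fa$ and $d$.

\begin{proposition}\label{meansquare}
We have $\sum_{m\ge1}|\cS_{\fa,d}(m)-\cM_{\fa,d}(m)|^2\ll P^{4+\ve}$.
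\end{proposition}

Let $J$ be the density of the image of $W\,dv$ under $H$. It is smooth and
supported in $[k\kappa_1,k\kappa_2]$, and $\tau_\infty(m)=P^2J(m/P^2)$. Only
$m\asymp P^2$ contribute to the sum, so we may assume that $P\ge1$. For a reduced
fraction $b/q$ and $\ell\in\Z^4$, put
\begin{align*}
G(b/q,\ell)&=\frac1{(kq)^4}\sum_{v\bmod kq}f(v)\,
e\Big(\frac{bH(v)}q+\frac{\ell\cdot v}{kq}\Big),\\
I(t,\xi)&=\int_{\R^4}W(v)\,e(tH(v)-\xi\cdot v)\,dv.
\end{align*}

\begin{lemma}\label{bounds}
We have $G(b/q,\ell)\ll q^{-2}$, $I(t,\xi)\ll(1+|t|)^3|\xi|^{-5}$ and
$I(t,0)\ll t^{-4}$.
\end{lemma}

\begin{proof}
On a residue class $v=v_0+ku$ the function $f$ is constant, and we are left with a
quadratic Gauss sum over $u\bmod q$. By squaring and differencing, its squared
modulus is at most $q^4\,\#\{y\bmod q:k^2\nabla H(y)\equiv0\}\ll q^4$, since $H$
is non-singular. This proves the first bound. In the same way,
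\[
|I(t,\xi)|^2\le\int\Big|\int W(v+y)\overline{W(v)}\,e(t\,v\cdot\nabla H(y))\,dv
\Big|\,dy\ll\int_{\R^4}\frac{dy}{(1+|ty|)^5}\ll t^{-4}.
\]
This gives the second bound when $|\xi|\le C|t|$, for any fixed $C$. If
$|\xi|>C|t|$ and $C$ is large, the phase has gradient $\gg|\xi|$ and all
derivatives $\ll|\xi|$ on the support of $W$, and we integrate by parts five
times. The third bound holds because $I(t,0)=\int J(y)e(ty)\,dy$.
\end{proof}

\begin{lemma}\label{series}
Let $B_q(m)=\sum_{b\bmod q,\ (b,q)=1}G(b/q,0)\,e(-bm/q)$. For $m\ge1$,
\[
\sum_{q\le P}B_q(m)=\prod_{p<\infty}\tau_p(m)+O(m^\ve P^{-1+\ve}).
\]
\end{lemma}

\begin{proof}
If $s\in\cO$ is prime to $kq$, then $v\mapsto sv$ permutes $\Gamma/kq\Gamma$ and
multiplies $\phi$ and $H$ by $\Nm s$. It preserves $f$, because
$k\Lambda\subset\Z^4$. By Lemma \ref{classical}(i) and the Chinese remainder
theorem, $\Nm s$ can be any unit modulo $q$ which is $1$ modulo $(q,D)$. So
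$G(b/q,0)$ depends only on $q$ and on $b$ modulo $(q,D)$.

Split $B_q(m)$ into these classes, and remove the condition $(b,q)=1$ by M\"obius
inversion. We obtain $O(q^\ve)$ sums of $e(-bm/q)$ over cosets of subgroups of
$\Z/q\Z$, each with a coefficient $O(q^{-2})$. Such a sum vanishes unless the
order of the subgroup divides $m$. Hence $B_q(m)\ll(q,m)q^{-2+\ve}$, and
\[
\sum_{q>P}|B_q(m)|\ll\sum_{\delta\mid m}\delta\sum_{q>P,\ \delta\mid q}q^{-2+\ve}
\ll m^\ve P^{-1+\ve}.
\]
By orthogonality, $\sum_{q\mid Q}B_q(m)$ is $Q$ times the proportion of
$v\in\Gamma$ with $f(v)=1$ and $H(v)\equiv m\bmod Q$. Take $Q=\prod_{p\le y}p^j$
with $y\ge k$, and let $j\to\infty$. The limit is $\prod_{p\le y}\tau_p(m)$. Now
let $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{meansquare}]
Consider the trigonometric polynomials
\[
T(\alpha)=\sum_m\cS_{\fa,d}(m)e(\alpha m),\qquad
T^*(\alpha)=\sum_mP^2J(m/P^2)\sum_{q\le P}B_q(m)\,e(\alpha m).
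\]
By Lemma \ref{series}, the $O(P^2)$ coefficients of $T^*$ are
$\cM_{\fa,d}(m)+O(P^{1+\ve})$. By Parseval's identity it therefore suffices to
prove that $T(\alpha)-T^*(\alpha)\ll P^2$ for every real $\alpha$.

Choose $b/q$ with $1\le q\le P$ so that $|q\alpha-b|$ is minimal. We may take it
reduced, and $|q\alpha-b|\le1/P$ by Dirichlet's theorem. Put $t=P^2(\alpha-b/q)$,
so that $1+|t|\le2P/q$. Poisson summation in $v$ modulo $kq$ gives
\[
T(\alpha)=P^4\sum_{\ell\in\Z^4}G(b/q,\ell)\,I\Big(t,\frac{P\ell}{kq}\Big)
=P^4G(b/q,0)I(t,0)+O(P^2),
\]
since by Lemma \ref{bounds} a term with $\ell\ne0$ contributes
$\ll P^4q^{-2}(q/P)^2|\ell|^{-5}$.

Poisson summation in $m$ gives
\[
T^*(\alpha)=P^4\sum_{b'/q'}G(b'/q',0)\,I(t',0),\qquad t'=P^2(\alpha-b'/q'),
\]
where $b'/q'$ runs over all reduced fractions with $1\le q'\le P$. The term
$b'/q'=b/q$ is the main term of $T(\alpha)$. For any other term, minimality gives
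\[
1\le|bq'-b'q|\le q'|q\alpha-b|+q|q'\alpha-b'|\le2P|q'\alpha-b'|.
\]
Thus $q'|t'|\ge P/2$, and in particular $|t'|\ge\frac12$. Distinct values of $t'$
differ by at least $1$. So the other terms contribute
\[
\ll P^4\sum(q')^{-2}(t')^{-4}\ll P^2\sum(t')^{-2}\ll P^2.\qedhere
\]
\end{proof}

\section{Collecting the error terms}\label{collect}

\begin{proof}[Proof of Theorem \ref{var}]
By Propositions \ref{mainterm} and \ref{secondary}, the sum to be bounded is
$\sum_n|\cE(n)|^2$. Propositions \ref{reduction} and \ref{meansquare} and the
triangle inequality give
\[
\Big(\sum_n|\cE(n)|^2\Big)^{1/2}\le\sum_{d\ge1}\sum_\fa
\Big(\sum_m|\cS_{\fa,d}(m)-\cM_{\fa,d}(m)|^2\Big)^{1/2}
\ll\sum_{d\ge1}\Big(\frac Xd\Big)^{1+\ve}\ll X^{1+\ve}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have
\begin{equation}\label{final}
\cR_A(X)=\sum_nA(n)\cE(n)
+X\sum_{c\mid\Delta^\infty}g(c)\sum_mA(cm)\chi(m)\sigma_\infty^-(cm/X).
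\end{equation}
As $\cE$ is supported in $[\kappa_1X,\kappa_2X]$, the first sum is
$O(X^{1+\ve}\|A\|_2)$ by Cauchy--Schwarz. The sum over $m$ is $O(E_A(X,R))$ for
$c\le R$, by partial summation, and is trivially $O(\|A\|)$ for $c>R$. Since
$\sum_{c\mid\Delta^\infty}c^{-\ve}$ converges, we have $\sum_c|g(c)|\ll1$ and
$\sum_{c>R}|g(c)|\ll R^{-1+\ve}$. This proves \eqref{new}.
\end{proof}

\section{Further refinement of the error term}\label{further}

If one is willing to quote Kloosterman's theorem, the same reduction gives a
pointwise result. We use the form due to Heath-Brown \cite[Theorem 4]{HB}: for a
non-singular integral quaternary form $H$ and
$V\in C_c^\infty(\R^4\setminus\{0\})$, the sum $\sum_{H(v)=m}V(v/\sqrt m)$ over
$v\in\Z^4$ equals the product of its local densities plus
$O_{H,V,\ve}(m^{3/4+\ve})$.

\begin{proposition}
We have $\cE(n)\ll X^{3/4+\ve}$. Consequently
\[
\cR_A(X)\ll X^{3/4+\ve}\|A\|+XR^{-1+\ve}\|A\|+XE_A(X,R).
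\]
\end{proposition}

\begin{proof}
For each $m$, the error in the quoted theorem is a continuous linear functional of
$V$. By the Banach--Steinhaus theorem, the bound is uniform over the bounded
family $V(v)=W(v\sqrt m/P)$ with $m\asymp P^2$. The support of $f$ is the union of
the finitely many lattices $\Z v+k\Gamma$ with $f(v)=1$. By inclusion and
exclusion, $f$ is a linear combination of indicator functions of lattices between
$k\Gamma$ and $\Gamma$. The main term $\tau_\infty(m)\sum_qB_q(m)$ is linear in
$f$, so the theorem, applied to each lattice, gives
$\cS_{\fa,d}(m)-\cM_{\fa,d}(m)\ll m^{3/4+\ve}$. Now sum over $d\mid kn$ and use
\eqref{final}.
\end{proof}

\appendix
\section{The character in the correlation sum}\label{app}

Let $E_A'$ be defined like $E_A$, with the Kronecker symbol
$\chi'=(\frac{\det M}\cdot)$ in place of $\chi$. Both functions are completely
multiplicative, and they agree at all $p\nmid\Delta$. Hence $g*\chi=g'*\chi'$,
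with $g'$ bounded and supported on $c\mid\Delta^\infty$. There are $O(X^\ve)$ such
$c\ll X$, so the argument of Section \ref{collect} gives
\[
\cR_A(X)\ll X^{1+\ve}\Big(\|A\|_2+E_A'(X,R)
+\sum_{\substack{\kappa_1X\le n\le\kappa_2X\\(n,\Delta^\infty)>R}}|A(n)|\Big).
\]

On the other hand, \eqref{old} can fail with $E'_A$ in place of $E_A$. Take
\[
F=x_1^2-x_2^2-x_3^2-400x_4^2
=\det\begin{pmatrix}x_1+20x_4&x_2+ix_3\\x_2-ix_3&x_1-20x_4\end{pmatrix},
\]
and $w\ge0$ not identically zero on $C_\infty$. Here $D=-4$ and we can take
$k=40$, so the primes dividing $\Delta$ are $2$ and $5$. Let $n\geq1$ be odd. On
the slice $x_1=n$ we have $\eta_\infty=\eta_5=1$, and $\eta_2=\chi(n)$ at the
points of $\Z_2^4$. So $\sigma_\infty^-=\sigma_\infty$, and $\fS_F^-(n)$ is a
positive constant times $\chi(n)\sigma_2(1)\sigma_5(n)$. The point $(1,1,0,0)$
shows that $\sigma_2(1)>0$. The point $(0,1,\sqrt{-1},0)\in\Z_5^4$ shows that
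$\sigma_5(n)\ge\pi_5(0)>0$ when $\nu_5(n)$ is large.

Now let $X=25^j$ with $j$ large, let $R=X^{1/4}$, and put $A(n)=\chi(n)$ if
$5^j\mid n$ and $A(n)=0$ otherwise. Then $\|A\|\asymp X^{1/2}$ and
$\|A\|_2\asymp X^{1/4}$, and Theorem \ref{var} gives $\cR_A(X)\gg X^{3/2}$. If
$c<5^j$ and $A(cn)\ne0$, then $5\mid n$ and so $\chi'(n)=0$. Thus $E_A'(X,R)=0$,
and the right side of \eqref{old} would be $O(X^{3/2-1/520+\ve})$.

\begin{thebibliography}{99}

\bibitem{BDLPR} Balestrieri, F., Destagnol, K., Lyczak, J., Park, J. and Rome, N.:
\emph{Counting quadratic points on Fano varieties}, arXiv:2505.17940.

\bibitem{BS} Borevich, Z. I. and Shafarevich, I. R.: \emph{Number Theory},
Academic Press, New York, 1966.

\bibitem{BR} Borovoi, M. and Rudnick, Z.: \emph{Hardy--Littlewood varieties and
semisimple groups}, Invent. Math. {\bf 119} (1995), 37--66.

\bibitem{BK} Bright, M. and Kok, I.: \emph{Failure of strong approximation on an
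affine cone}, Involve {\bf 12} (2019), 321--327.

\bibitem{BG} Burrin, C. and Gr\"obner, M.: \emph{Rational points on ellipsoids and
modular forms}, arXiv:2401.18008.

\bibitem{Du} Duke, W.: \emph{Rational points on the sphere}, Ramanujan J. {\bf 7}
(2003), 235--239.

\bibitem{GSS} Guria, R., Sharma, P. and Singh, S.: \emph{On quadric surfaces
weighted by arbitrary coefficients}, arXiv:2610.12944.

\bibitem{HB} Heath-Brown, D. R.: \emph{A new form of the circle method, and its
application to quadratic forms}, J. Reine Angew. Math. {\bf 481} (1996), 149--206.

\bibitem{Hu} Huang, Z.: \emph{Quantitative strong approximation for ternary
quadratic forms II}, arXiv:2412.05903.

\bibitem{HSS} Huang, Z., Schindler, D. and Shute, A.: \emph{Quantitative strong
approximation for quaternary quadratic forms}, arXiv:2501.16766.

\bibitem{Kl} Kloosterman, H. D.: \emph{On the representation of numbers in the
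form $ax^2+by^2+cz^2+dt^2$}, Acta Math. {\bf 49} (1926), 407--464.

\bibitem{Li} Lindqvist, S.: \emph{Weak approximation results for quadratic forms
in four variables}, arXiv:1704.00502.

\bibitem{Lo} Loughran, D.: \emph{Rational points of bounded height and the Weil
restriction}, arXiv:1210.1792.

\bibitem{Ol} Olds, C. D.: \emph{On the representations, $N_3(n^2)$}, Bull. Amer.
Math. Soc. {\bf 47} (1941), 499--503.

\bibitem{Sc} Schanuel, S. H.: \emph{Heights in number fields}, Bull. Soc. Math.
France {\bf 107} (1979), 433--449.

\bibitem{Va} Vaughan, R. C.: \emph{The Hardy--Littlewood Method}, second edition,
Cambridge University Press, 1997.

\end{thebibliography}
\end{document}
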